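\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Cinv}{C_{\mathrm{inv}}}
\newcommand{\tw}{\tilde\omega}

\begin{document}
\title{Explicit schemes of arbitrary order and sharp error estimates for a wave equation with power law attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the wave equation with the damping term $\partial_t^{1+\gamma}u$, $0<|\gamma|<1$. Baker and Banjai discretized it by finite elements, leapfrog and convolution quadrature. For solutions with the typical singularity at $t=0$ they proved an order of convergence between one and two. We construct explicit schemes of every even order $k$, all stable under the leapfrog CFL condition. We prove that they have order $k$ in time in the energy norm, from the first step on and uniformly on $[0,\infty)$. The time error is bounded in terms of the data, and the regularity required of the initial data cannot be lowered. Second order is also obtained under a hypothesis weaker than that of Baker and Banjai. Finally, for $\gamma>0$ their uncorrected scheme is shown to have order two at positive times for arbitrary $L^2$ initial data, whereas their corrected scheme fails to have order two even for an eigenfunction.
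\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain, $a>0$ and $\gamma\in(-1,1)\setminus\{0\}$. This paper concerns the numerical solution of
\begin{equation}\label{pde}
\begin{aligned}
\partial_t^2u-\Delta u+a\,\partial_t^{1+\gamma}u&=f&&\text{in }\Omega\times(0,\infty),\\
u&=0&&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0,\quad\partial_tu(\cdot,0)&=v_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $\partial_t^{1+\gamma}$ is the Caputo derivative. The model is due to Szabo \cite{Sz} and, in this form, to Chen and Holm \cite{CH}. It describes media, such as biological tissue, that attenuate sound of frequency $\omega$ at a rate proportional to $\omega^\gamma$.

Baker and Banjai \cite{BB} combined finite elements of mesh size $h$ with leapfrog steps of size $\kappa$ and BDF2 convolution quadrature (CQ). Even for smooth data, $u$ contains a term $t^{2+\alpha}$ with $\alpha=\lceil\gamma\rceil-\gamma\in(0,1)$. They therefore assume
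\begin{equation}\label{BBass}
u\in C^2([0,T];H^1),\qquad\|\partial_t^ju(t)\|_{H^1}\le C(1+t^{2+\alpha-j}),\quad j\le4,
\end{equation}
and $\kappa\le\sqrt2h/\Cinv$, where $\Cinv$ is the constant of the inverse inequality. Their main theorems bound the time error in the energy norm on $[0,T]$ by $O(\kappa^{1+\alpha})$ for CQ with correction terms. Without these terms the bound is $O(\kappa^{2-\gamma})$ for $\gamma>0$ and $O(\kappa)$ for $\gamma<0$. All these orders are less than two.

We improve on this as follows, assuming $\kappa\le c_0h/\Cinv$ with any $c_0<2$.
\begin{enumerate}[(a)]
\item For each even $k$ there is an explicit scheme whose time error is $O(\kappa^k)$ under conditions on the data alone (Theorem~\ref{main}). For $f=0$ and a finite element space of order $k$, the computed displacement $U_n$ and velocity $\dot U_n$ satisfy
\[
\sup_{n\ge0}\big(\|U_n-u(t_n)\|+\|\dot U_n-u'(t_n)\|\big)\le C(\kappa^k+h^k)\big(\|u_0\|_{\dot H^{k+2-\gamma}}+\|v_0\|_{\dot H^{k+1-\gamma}}\big).
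\]
The two Sobolev indices are the least for which the energy norm estimate holds (Theorem~\ref{sharp}).
\item If only \eqref{BBass} is known, or merely $u\in W^{3,1}(0,T;H^1_0)$, the recursion of \cite{BB} with a modified right-hand side has order two (Theorem~\ref{second}).
\item For $\gamma>0$ and $f$ smooth in time, the uncorrected scheme of \cite{BB} has error $O(\kappa^2+h^2)$ at each positive time, for all $u_0,v_0\in L^2(\Omega)$ (Theorem~\ref{rough}). The order of the corrected scheme is exactly $1+\alpha$, for both signs of $\gamma$ (Theorem~\ref{exact}).
\end{enumerate}

Second order is known for some implicit schemes. Zeng, Zhang and Karniadakis \cite{ZZK} obtain it for multi-term fractional equations by correction terms adapted to an expansion of the solution at $t=0$. Wang, Dong, Nie and Cui \cite{WDNC} obtain it for an $L2$-$1_\sigma$--Newmark scheme under regularity assumptions. They also refer to a recent error analysis by Cao et al., which we have not been able to consult. The approach of \cite{BB} was extended to the strongly damped Westervelt equation in \cite{BBP}. We know of no earlier convergence result of arbitrary order for an explicit discretization of \eqref{pde}.

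Several of our tools are standard. The wave operator is treated by the modified equation method \cite{SB}. Subtracting the singular terms is classical, and is related to the corrections in \cite{L86,JLZ}. Keeping a central difference inside the damping term, so that positivity is preserved, is the idea of \cite{BLS,BB}. For rough data we use contour integrals as in \cite{LST}, together with the known smoothing effect of power law attenuation \cite{HS}.

Section~\ref{s2} proves a regularity theorem for \eqref{pde}. The schemes are defined in Section~\ref{s3} and analysed in Section~\ref{s4}. Section~\ref{s5} contains the lower bounds, and a technical lemma is proved in the appendix. The paper is theoretical and reports no computations.

\section{The model and the regularity of its solution}\label{s2}

The following notation is used throughout.
\begin{enumerate}[-]
\item $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\Omega)$.
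\item $A=-\Delta$ with Dirichlet conditions has eigenvalues $\omega^2\ge\omega_1^2>0$. The space $\dot H^\theta$ has the norm $|v|_\theta=\|A^{\theta/2}v\|$.
\item $L=\partial_t^2+a\partial_t^{1+\gamma}$, $\;p(s)=s^2+as^{1+\gamma}$ and $D=p(s)+\omega^2$.
\item Functions and sequences are extended by zero to negative times, and $\hat g$ is the Laplace transform. With $s=\sigma+i\xi$ and $\jx=1+|\xi|$, we put
\[
\|g\|_{m,\theta}^2=\int_\R|s|^{2m}|\hat g(s)|_\theta^2\,d\xi .
\]
This is a multiple of the squared $L^2(\R;\dot H^\theta)$ norm of $e^{-\sigma t}\partial_t^mg$.
\item $k\ge2$ is an even integer and $\gamma_+=\max(\gamma,0)$.
\item The constants in $\lesssim$ and $\asymp$ are independent of $\sigma,\omega,\kappa,h$, the time index and the data. They depend on $T$ only where a final time is fixed.
\end{enumerate}
We treat two regimes simultaneously:
\[
\text{(I)}\quad\nu=\gamma,\ \ \sigma\in(0,1]\text{ arbitrary};\qquad\qquad\text{(II)}\quad\nu=\gamma_+,\ \ \sigma=1 .
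\]
Regime (I) gives estimates on $[0,\infty)$ as $\sigma\to0$. Regime (II) gives estimates on bounded intervals, with less regularity when $\gamma<0$. For $\Re s>0$ we have $|p(s)|\asymp|s|^2+|s|^{1+\gamma}$. Hence in both regimes
\begin{equation}\label{pint}
\int_\R|s|^{2+\nu}|p(s)|^{-2}d\xi\lesssim1 .
\end{equation}
The solution of \eqref{pde} is determined, one eigenfunction at a time, by
\begin{equation}\label{lap}
(p+A)\hat u=\hat G:=\hat f+(s+as^\gamma)u_0+(1+\lceil\gamma\rceil as^{\gamma-1})v_0 .
\end{equation}
For the data considered in \cite{BB} this is the weak solution constructed there.

\begin{lemma}\label{res}
Let $\omega\ge\omega_1/2$ and $S_\omega(\xi)=\big(\big||\xi|-\omega\big|+\omega^\nu\big)^{-1}$. For each $\theta\in(-1,1)$,
\[
|D|\gtrsim\frac{\omega+|\xi|}{S_\omega(\xi)}\gtrsim\jx^{1+\nu},\qquad
\int_\R(|s|^\theta+\jx^\theta)S_\omega^2\,d\xi\lesssim\omega^{\theta-\nu}.
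\]
\end{lemma}
\begin{proof}
Since $\Re(D/s)\ge\sigma+a\cos(\gamma\pi/2)|s|^\gamma$, we have $|D|\gtrsim|s|(\sigma+|s|^\gamma)$. Therefore also
\[
|D|\gtrsim|s^2+\omega^2|\ge(\omega+|\xi|)\big||\xi|-\omega\big| .
\]
Where $||\xi|-\omega|\le\omega/2$ we have $|s|\asymp\jx\asymp\omega$, and the first bound gives $|D|\gtrsim\omega^{1+\nu}$. Elsewhere $S_\omega\asymp(\omega+|\xi|)^{-1}$. This proves the lower bounds. The two regions contribute $O(\omega^{\theta-\nu})$ and $O(\omega^{\theta-1})$ to the integral.
\end{proof}

Fix $\eta\in C_c^\infty[0,\infty)$ equal to $1$ near $0$. For $\beta\ge0$ put $\eta_\beta(t)=\eta(t)t^\beta/\Gamma(\beta+1)$. Integration by parts shows, for $\Re s>0$ and every $J$, that
\begin{equation}\label{eta}
|\hat\eta_\beta(s)|\lesssim(1+|s|)^{-\beta-1},\qquad|\hat\eta_\beta(s)-s^{-\beta-1}|\lesssim|s|^{-J}\quad(|s|\ge1).
\end{equation}

\begin{assumption}\label{data}
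The source is $f=\sum_{j=0}^{k+1}\eta_jf_j+f_*$ with $f_j\in L^2(\Omega)$, and
\[
\N:=|u_0|_{k+2-\nu}+|v_0|_{k+1-\nu}+\sum_{j=0}^{k+1}|f_j|_{k-j-\nu}+\|f_*\|_{H^{k+1-\nu}(\R;\dot H^{-\nu/2})}<\infty .
\]
\end{assumption}

If $f$ is smooth in time, one takes $f_j=\partial_t^jf(0)$. For estimates on $[0,T]$ the source may be cut off after time $T$.

Next we write down the singular part of $u$. Let $g_0=u_0$, $g_1=v_0$ and $g_l=f_{l-2}$ for $2\le l\le k+3$. Let $\epsilon_0=1$, $\epsilon_1=\lceil\gamma\rceil$ and $\epsilon_l=0$ for $l\ge2$. Define the numbers $c_{lij}$ and the exponents $\beta=\beta(l,i,j)$ by
\[
\frac{1+\epsilon_lx_1}{1+x_1+x_2}=\sum_{i,j\ge0}c_{lij}x_1^ix_2^j,\qquad\beta=l+2j+(1-\gamma)i,
\]
and put
\begin{equation}\label{y}
y(t)=\sum_{\beta\le k+3/2}c_{lij}\,a^i\eta_\beta(t)A^jg_l,\qquad y_0(t)=\eta(t)(u_0+tv_0).
\end{equation}
The sum is finite. In it $l+2j\le k+1$, so that $A^jg_l\in\dot H^{1-\nu}\subset L^2(\Omega)$. The nonzero terms with $\beta<2$ add up to $y_0$. For example, if $k=2$ and $\gamma>0$, then
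\[
y=y_0+\sum_i(-a)^i\eta_{2+(1-\gamma)i}(f_0-Au_0)+\sum_i(-a)^i\eta_{3+(1-\gamma)i}(f_1-Av_0),
\]
where the sums run over the subscripts not exceeding $7/2$.

\begin{theorem}\label{reg}
Under Assumption~\ref{data}, $\|L(u-y)\|_{k,-\nu/2}\lesssim\N$. If $f=0$, then also
\begin{equation}\label{reg2}
\|L(u-y_0)\|_{-\nu/2,k}+\sup_{t\ge0}e^{-\sigma t}\big(|u(t)|_k+|u'(t)|_k\big)\lesssim\N .
\end{equation}
\end{theorem}
\begin{proof}
The function $r=u-y$ has zero initial data, so $\widehat{Lr}=p\hat r$. Lemma~\ref{res} gives $|s|^k|p/D|\lesssim\jx^{k+1-\nu}$. This bounds the contribution of $f_*$, uniformly in $\sigma$ because $f_*$ vanishes for $t<0$.

Now let $f_*=0$. Take the component along one eigenfunction, and set $N=\sum_l\omega^{k+2-l-\nu}|g_l|$. It suffices to prove
\begin{equation}\label{goal}
\int_\R|s|^{2k}|p\hat r|^2d\xi\lesssim\omega^\nu N^2 .
\end{equation}
Choose $R\asymp\omega$ with $R\ge1$ and $aR^{\gamma-1}+\omega^2R^{-2}\le1/2$.

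For $|\xi|\le1$ we have $|\hat G|\lesssim|s|^{-\alpha}\sum_l|g_l|$ and $|D|\gtrsim\omega^2$. Moreover $|g_l|\lesssim\omega^{1+\nu}N$ for all $l$, and $\omega^{2j}|g_l|\lesssim\omega^{\nu-1}N$ for the terms in \eqref{y}. Hence $|s|^k|p\hat r|\lesssim\omega^{\nu-1}N$.

For $1\le|\xi|\le R$ we have $|\hat G|\lesssim\sum_l|\xi|^{1-l}|g_l|$. Lemma~\ref{res} and \eqref{eta} give
\[
|\xi|^{k+2}|\hat u|\lesssim\omega^\nu S_\omega N,\qquad
|\xi|^{k+2}|\hat y|\lesssim\sum_{l+2j\le k+1}|\xi|^{k+1-l-2j}\omega^{2j}|g_l|\lesssim\omega^{\nu-1}N .
\]
So $|\xi|\le R$ contributes $O\big((\omega^\nu+\omega^{2\nu-1})N^2\big)$ to \eqref{goal}.

For $|\xi|\ge R$, replace each $\hat\eta_\beta$ in $\hat f$ and $\hat y$ by $s^{-\beta-1}$. By \eqref{eta} this changes $\hat r$ by $O(|\xi|^{-J}N)$ for any $J$. Then $\hat u$ becomes the absolutely convergent series $\sum c_{lij}a^i\omega^{2j}s^{-\beta-1}g_l$, and $\hat r$ becomes its tail $\beta>k+3/2$. Let $\beta_*$ be the least exponent in the tail. Comparison with the series of absolute values at $|s|=R$ gives
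\[
|\xi|^{k+2}|\hat r|\lesssim(R/|\xi|)^{\beta_*-k-1}\sum_lR^{k+1-l}|g_l|\lesssim(R/|\xi|)^{\beta_*-k-1}\omega^{\nu-1}N .
\]
Since $\beta_*-k-1>1/2$, this range contributes $O(\omega^{2\nu-1}N^2)$. As $\nu<1$, \eqref{goal} follows.

Finally let $f=0$, $w=u-y_0$ and $N_0=\omega^{2-\nu}|u_0|+\omega^{1-\nu}|v_0|=\omega^{-k}N$. For $|\xi|\le1$ we have $|\hat w|\lesssim|s|^{-\alpha}N_0$, so that $|s|^{-\nu}|p\hat w|^2\lesssim|s|^{2\gamma-\nu}N_0^2$. Both bounds are integrable, uniformly in $\sigma$. For $|\xi|\ge1$,
\[
|p\hat w|\le|\hat G-p\hat y_0|+\omega^2|\hat u|\lesssim(|\xi|^{-1}+\omega^\nu S_\omega)N_0 .
\]
Lemma~\ref{res} with $\theta=-\nu$ now gives $\int|s|^{-\nu}|p\hat w|^2d\xi\lesssim N_0^2$. By \eqref{pint} and the bound for $|\xi|\le1$, we get $\int(1+|s|)|\hat w|\,d\xi\lesssim N_0$. Laplace inversion and summation over the eigenfunctions prove \eqref{reg2}.
\end{proof}

\section{Fully discrete schemes}\label{s3}

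\subsection{Discretization in space}
Let $V^h\subset H_0^1(\Omega)$, $h\le1$, be finite dimensional, with $\|\nabla v\|\le\Cinv h^{-1}\|v\|$ for $v\in V^h$. Denote the Galerkin operator by $A_h$, the Ritz projection by $R_h$, and the $L^2$ projection, extended to $H^{-1}$, by $P_h$. Then $P_hA=A_hR_h$. Throughout, $t_n=n\kappa$ and
\begin{equation}\label{cfl}
\kappa\le\min(1,c_0h/\Cinv)\qquad\text{with a fixed }c_0<2 .
\end{equation}
Thus each eigenvalue $\omega^2$ of $A_h$ satisfies $\omega\ge\omega_1$ and $\mu:=\kappa^2\omega^2\le c_0^2$. We shall use
\begin{equation}\label{Ph}
\|A_h^{-\nu/4}P_hv\|\lesssim|v|_{-\nu/2}.
\end{equation}
For $\nu\ge0$ this follows by interpolation between $\|P_hv\|\le\|v\|$ and $\|A_h^{-1/2}P_hv\|\le|v|_{-1}$. When $\nu<0$, that is, only for long time estimates with $\gamma<0$, we assume that $P_h$ is uniformly bounded in $H_0^1$, as it is on quasi-uniform meshes. Interpolation then gives \eqref{Ph} again. We say that $V^h$ has order $k$ if
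\[
\|v-R_hv\|+h\|\nabla(v-R_hv)\|\lesssim h^k|v|_k .
\]
For instance, linear elements on a convex polygon have order $2$. This property is assumed only where stated.

\subsection{Discretization in time}
A series in $\zeta$ acts on sequences by convolution, $\zeta$ being the shift $(\zeta g)_n=g_{n-1}$. We write $\zeta=e^{-z}$ and $z=\kappa s$. Define the polynomials
\[
\phi(x)=\sum_{j=1}^{k/2}\frac{2x^j}{(2j)!},\qquad b(\mu)=-\phi(-\mu),\qquad q(x,\mu)=\frac{\phi(x)+b(\mu)}{x+\mu},
\]
\[
\psi(\zeta)=\sum_{j=1}^{k+1}\frac{(1-\zeta)^j}{j},\qquad Q(\zeta,\mu)=q(\psi(\zeta)^2,\mu).
\]
Then $\psi(e^{-z})=z+O(z^{k+2})$. For $0\le\mu\le4$ the terms of $q(0,\mu)=b(\mu)/\mu=1-\mu/12+\cdots$ alternate and decrease, so
\begin{equation}\label{q0}
2/3\le q(0,\mu)\le1 .
\end{equation}
The quadrature for the damping term has to be explicit, dissipative and accurate to order $k$. These are the three properties in the next lemma.

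\begin{lemma}\label{weights}
There is a function $\Theta(\zeta,\mu)$ with real coefficients, polynomial in $\mu$ and rational in $\zeta$ without poles in $|\zeta|\le1$, such that $\Phi=(1-\zeta)^\gamma\Theta$ satisfies the following, uniformly for $\mu\in[0,4]$.
\begin{enumerate}[(i)]
\item $\Phi(0,\mu)$ is a positive constant.
\item $\Re\Phi(\zeta,\mu)\gtrsim|1-\zeta|^\gamma$ for $|\zeta|<1$.
\item $\sinh z\;\Phi(e^{-z},\mu)=z^{1+\gamma}\big(q(z^2,\mu)+O(z^k)\big)$ as $z\to0$ in $\Re z>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Theta_0=1-(1-q(0,\mu))\zeta$. By \eqref{q0}, $|\Theta_0|\ge2/3$ on the disc. At $\zeta=e^{\pm i\vartheta}$ with $0<\vartheta\le\pi$,
\[
\big|\gamma\arg(1-\zeta)+\arg\Theta_0\big|\le\tfrac12|\gamma|(\pi-\vartheta)+\tfrac12\sin\vartheta .
\]
The maximum of the right-hand side over $[0,\pi]$ is less than $\pi/2$. By the maximum principle for bounded harmonic functions, there is $c>0$ with $\Re[(1-\zeta)^\gamma\Theta_0]\ge2c|1-\zeta|^\gamma$ in the disc.

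Property (iii) requires $\Theta=\Theta_*+O((1-\zeta)^k)$, where
\[
\Theta_*=\frac z{\sinh z}\Big(\frac z{1-\zeta}\Big)^\gamma q(z^2,\mu).
\]
This function is analytic near $\zeta=1$ and equals $\Theta_0$ at that point. Hence there are real polynomials $h_j$ with
\[
(\Theta_*-\Theta_0)/\zeta=\sum_{j=1}^{k-1}h_j(\mu)(1-\zeta)^j+O((1-\zeta)^k).
\]
For $\Lambda>0$ put
\[
x=\frac{\Lambda(1-\zeta)}{1+\Lambda(1-\zeta)},\qquad X=\frac{x+\dots+x^{k-1}}\Lambda=(1-\zeta)(1-x^{k-1}).
\]
Then $X=1-\zeta+O((1-\zeta)^k)$. On the disc $|x|\le1$, so $|X|\le(k-1)/\Lambda$. The function $\Theta=\Theta_0+\zeta\sum_jh_j(\mu)X^j$ satisfies (i) and (iii). If $\Lambda$ is large enough, then $|\Theta-\Theta_0|\le c$ on the disc, which gives (ii).
\end{proof}

For $k=2$ we have $b(\mu)=\mu$ and $q=Q=1$. In this case we take instead the BDF2 function $\Phi=\delta(\zeta)^\gamma$, where $\delta=(1-\zeta)(3-\zeta)/2$. It satisfies (i)--(iii), because $\Re\delta\ge0$ on the disc and $\delta(e^{-z})=z+O(z^3)$. We write $(\delta(\zeta)/\kappa)^\gamma=\sum_n\varpi_n\zeta^n$.

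Now define
\begin{equation}\label{Dk}
D_\kappa=\frac{\zeta^{-1}-2+\zeta+b(\mu)}{\kappa^2}+a\,\frac{\zeta^{-1}-\zeta}{2\kappa}\,\frac{\Phi(\zeta,\mu)}{\kappa^\gamma},\qquad p_\kappa=D_\kappa-\omega^2Q .
\end{equation}
The same letters denote the operators on $V^h$-valued sequences obtained by substituting $A_h$ for $\omega^2$.

Let $u_0,v_0\in H_0^1$ and $f\in C([0,\infty);H^{-1})$. A \emph{corrector} is a known function $y\in C^2([0,\infty);H^{-1})$ with $y(0)=u_0$ and $y'(0)=v_0$; our main example is \eqref{y}. Put $Y=R_hy_0+P_h(y-y_0)$. The scheme is
\begin{equation}\label{scheme}
\begin{gathered}
Z_n=0\quad(n\le0),\qquad(D_\kappa Z)_n=\big(Q\,[P_h(f-Ly)-A_hY]\big)_n\quad(n\ge0),\\
U_n=Y(t_n)+Z_n,\qquad\dot U_n=Y'(t_n)+\kappa^{-1}(\psi Z)_n .
\end{gathered}
\end{equation}
Here the function in square brackets is sampled at the points $t_n$.

By (i), the coefficient of $Z_{n+1}$ is a positive number. The scheme is therefore explicit in the same sense as that of \cite{BB}: only mass matrices are inverted. Each step requires one history sum, for the factor $(1-\zeta)^\gamma$, and a bounded number of applications of $A_h$. For $k=2$, $D_\kappa$ is the leapfrog--CQ operator of \cite{BB}. With the corrector \eqref{y}, the right-hand side involves the finitely many vectors $P_hA^jg_l$, $R_hu_0$, $R_hv_0$ and the scalar functions $\eta_\beta$, $L\eta_\beta$.

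\section{Convergence analysis}\label{s4}

We first compare the discrete symbols with the continuous ones.

\begin{lemma}\label{symb}
Let $\omega\ge\omega_1$ and $\kappa\omega\le c_0$. Then $D_\kappa\ne0$ for $0<|\zeta|<1$. For $|\xi|\le\pi/\kappa$ and $\zeta=e^{-\kappa s}$,
\begin{gather}
|p_\kappa-Qp|\lesssim\kappa^k|s|^k|p|,\qquad|p_\kappa|\lesssim|p|,\label{cons}\\
|D_\kappa|\gtrsim\frac{\omega+|\xi|}{S_{\tw}(\xi)},\qquad\text{where }\tw=\frac2\kappa\arcsin\frac{\sqrt{b(\mu)}}2\in[\omega/2,2\omega].\label{stab}
\end{gather}
\end{lemma}
\begin{proof}
Put $\varepsilon=a\kappa^{1-\gamma}$. By the definition of $q$,
\begin{equation}\label{defect}
\begin{aligned}
\kappa^2(p_\kappa-Qp)={}&[2\cosh z-2-\phi(z^2)]+[q(z^2,\mu)-Q](z^2+\mu)\\
&+\varepsilon\,[\sinh z\;\Phi-z^{1+\gamma}Q].
\end{aligned}
\end{equation}
The three terms are $\frac2{(k+2)!}z^{k+2}+O(z^{k+4})$, $O(z^{k+3})$ and $O(\varepsilon z^{k+1+\gamma})$. This proves \eqref{cons}.

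Write $b=b(\mu)$, so that $\frac23\mu\le b\le c_0^2$. Then
\[
\frac{\kappa^2D_\kappa}{\sinh z}=\Big(2-\frac b2\Big)\tanh\frac z2+\frac b2\coth\frac z2+\varepsilon\Phi .
\]
For $\Re z>0$ each term has positive real part, so $D_\kappa\ne0$. We have $\Re\tanh(z/2)\ge\tanh(\kappa\sigma/2)$, and $|1-\zeta|\asymp|z|$ for $|\xi|\le\pi/\kappa$. Property (ii) therefore gives
\begin{equation}\label{low}
|D_\kappa|\gtrsim\kappa^{-1}|\sinh z|\,(\sigma+|s|^\gamma).
\end{equation}
The right-hand side dominates the damping term in \eqref{Dk}. Hence $D_\kappa$ also dominates the other term:
\[
|D_\kappa|\gtrsim\kappa^{-2}\Big|\sinh\frac{z+i\kappa\tw}2\,\sinh\frac{z-i\kappa\tw}2\Big|\gtrsim(\tw+|\xi|)\big||\xi|-\tw\big| .
\]
Here we used $\kappa\tw\le2\arcsin(c_0/2)<\pi$. For the same reason there is a fixed $c_1>0$ such that $|\sinh z|\ge|\sin\kappa\xi|\gtrsim\kappa\omega$ whenever $||\xi|-\tw|\le c_1\tw$. In that range \eqref{low} gives $|D_\kappa|\gtrsim\omega^{1+\nu}$. The two lower bounds together yield \eqref{stab}.
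\end{proof}

Given a corrector, we put
\[
r=u-y,\qquad\rho=(I-R_h)(u-y_0),\qquad e_n=U_n-R_hu(t_n),\qquad\dot e_n=\dot U_n-\partial_tR_hu(t_n).
\]
Since $R_hu-Y=P_h(r-\rho)$, we have $Z=e+P_h(r-\rho)$. Apply $QP_h$ to the samples of $Lr+Au=f-Ly$ and subtract the result from \eqref{scheme}. This gives $p_\kappa Z+QA_he=QP_hLr$, and hence
\begin{align}
D_\kappa e&=p_\kappa P_h\rho+QP_hLr-p_\kappa P_hr,\label{err}\\
\dot e&=\kappa^{-1}\psi e+(\kappa^{-1}\psi-\partial_t)P_h(r-\rho).\label{verr}
\end{align}
Because $e_0=r(0)=\rho(0)=0$, equation \eqref{err} also holds at negative indices.

\begin{lemma}\label{general}
For every corrector and all $n\ge0$,
\[
e^{-\sigma t_n}\big(\|\nabla e_n\|+\|\dot e_n\|\big)\lesssim\kappa^k\|Lr\|_{k,-\nu/2}+\|L\rho\|_{-\nu/2,0}.
\]
\end{lemma}
\begin{proof}
Assume that the right-hand side is finite. Then $P_h\hat\rho$, $P_h\hat r$ and $pP_h\hat r$ are integrable on $\Re s=\sigma$. By Lemma~\ref{symb}, $1/D_\kappa$ is analytic in the unit disc. Take components along an eigenvector of $A_h$, and denote those of $P_h\rho$ and $P_hr$ again by $\rho$ and $r$. Inserting the Laplace inversion formula in \eqref{err} gives
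\begin{equation}\label{rep}
e_n=\frac1{2\pi}\int_\R e^{st_n}\,\frac{p_\kappa\hat\rho+(Qp-p_\kappa)\hat r}{D_\kappa}\,d\xi ,
\end{equation}
where the discrete symbols are $2\pi/\kappa$-periodic in $\xi$.

Write $\xi=\xi'+2\pi j/\kappa$ with $|\xi'|\le\pi/\kappa$, and let $\tilde S=S_{\tw}(\xi')$. By \eqref{stab}, $\omega+\kappa^{-1}|\psi|\lesssim\tilde S|D_\kappa|$. The Cauchy--Schwarz inequality bounds $e^{-\sigma t_n}(\omega|e_n|+\kappa^{-1}|(\psi e)_n|)$ by a constant times
\[
I_1^{1/2}\Big(\int|s|^{-\nu}|p\hat\rho|^2d\xi\Big)^{1/2}+I_2^{1/2}\Big(\int|s|^{2k}|p\hat r|^2d\xi\Big)^{1/2},
\]
where
\[
I_1=\int\tilde S^2|p_\kappa/p|^2|s|^\nu d\xi,\qquad I_2=\int\tilde S^2|Q-p_\kappa/p|^2|s|^{-2k}d\xi .
\]
For $j=0$ we use \eqref{cons}. For $j\ne0$ we have $|s|\asymp|j|/\kappa\gtrsim|j|\langle\xi'\rangle$, $|p|\asymp|s|^2$ and $|p_\kappa|\lesssim\langle\xi'\rangle^2$. Thus
\[
|p_\kappa/p|^2|s|^\nu\lesssim|j|^{\nu-4}\langle\xi'\rangle^\nu,\qquad|Q-p_\kappa/p|^2|s|^{-2k}\lesssim\kappa^{2k}|j|^{-2k}.
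\]
Summing over $j$ and applying Lemma~\ref{res} with $\theta=\nu$ and $\theta=0$, we obtain $I_1\lesssim1$ and $I_2\lesssim\kappa^{2k}\omega^{-\nu}$.

The last term of \eqref{verr} has the multiplier $\kappa^{-1}\psi-s$, whose modulus is at most $C|s|\min(1,|\kappa s|^{k+1})$. By \eqref{pint}, the part containing $\rho$ obeys the same bound as above. For the part containing $r$, the place of $I_2$ is taken by
\[
\int|s|^{2-2k}|p|^{-2}\min(1,|\kappa s|^{2k+2})\,d\xi\lesssim\kappa^{2k+1}\lesssim\kappa^{2k}\omega^{-\nu},
\]
where we used $|p|\gtrsim|s|^2$ and $\kappa\omega\le2$. Now square, sum over the eigenvectors and apply \eqref{Ph}.
\end{proof}

Our main result follows.

\begin{theorem}\label{main}
Let $k\ge2$ be even and $\gamma\in(-1,1)\setminus\{0\}$. Suppose that \eqref{cfl} and Assumption~\ref{data} hold, and use the scheme \eqref{scheme} with the corrector \eqref{y}. Then, in either regime and for all $n\ge0$,
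\begin{equation}\label{mainest}
e^{-\sigma t_n}\big(\|\nabla(U_n-R_hu(t_n))\|+\|\dot U_n-\partial_tR_hu(t_n)\|\big)\le C(\kappa^k\N+\mathcal E_h),
\end{equation}
where $\mathcal E_h=\|(I-R_h)L(u-y_0)\|_{-\nu/2,0}$. The constant $C$ is independent of $n,\sigma,\kappa,h$ and the data.

If moreover $f=0$ and $V^h$ has order $k$, then for all $n\ge0$
\begin{multline*}
\|U_n-u(t_n)\|+\|\dot U_n-u'(t_n)\|+h\|\nabla(U_n-u(t_n))\|\\
\le C(\kappa^k+h^k)\big(|u_0|_{k+2-\gamma}+|v_0|_{k+1-\gamma}\big).
\end{multline*}
For $t_n\le T$ the same estimate holds with $\gamma_+$ in place of $\gamma$ and $Ce^T$ in place of $C$.
\end{theorem}
\begin{proof}
Lemma~\ref{general} and Theorem~\ref{reg} give \eqref{mainest}. If $f=0$ and $V^h$ has order $k$, then \eqref{reg2} bounds $\mathcal E_h$ by $Ch^k\N$. It also bounds the Ritz errors of $u(t)$ and $u'(t)$ that remain on the left-hand side by $Ce^{\sigma t}h^k\N$. Let $\sigma\to0$ in regime (I) to obtain the uniform estimate. Regime (II) gives the last assertion.
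\end{proof}

The hypothesis \eqref{BBass} prescribes no expansion at $t=0$ and allows singular sources. To cover it we use another corrector, the solution of the ordinary integro-differential equation $Ly=f-Ay_0$:
\begin{equation}\label{y2}
y=y_0+K_0*(f-Ay_0-Ly_0),\qquad K_0(t)=\sum_{i\ge0}\frac{(-a)^it^{1+(1-\gamma)i}}{\Gamma(2+(1-\gamma)i)},\qquad\hat K_0=\frac1p .
\end{equation}
Thus the source enters through its convolution with a scalar kernel, instead of through point values.

\begin{theorem}\label{second}
Let $k=2$ and $\eta=1$ on $[0,T]$, and use \eqref{scheme} with the corrector \eqref{y2}. Suppose that \eqref{cfl} holds and that $u\in W^{3,1}(0,T;H_0^1)$, which is the case under \eqref{BBass}. Then for $t_n\le T$
\[
\|\nabla e_n\|+\|\dot e_n\|\le C_T\Big(\kappa^2\|u\|_{W^{3,1}(0,T;H^1)}+\int_0^T\|(I-R_h)u''\|\,dt\Big).
\]
\end{theorem}
\begin{proof}
Put $w=u-y_0$ and $v=K_0*R_hw$. Since $Lr=-Aw$, we have $P_hr=-A_hv$. For $k=2$ the operator $p_\kappa$ is scalar. We let it act on functions of a real variable, with $\zeta$ the shift by $\kappa$. Then \eqref{err} becomes
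\[
D_\kappa e=p_\kappa P_h\rho+A_h\vartheta,\qquad\vartheta=(p_\kappa-L)v .
\]
In the sense of distributions, $w'''=u''(0)\delta_0+u'''$, and $K_0''-\delta_0$ is locally integrable. Hence $v^{(5)}$ is a measure with values in $H_0^1$, whose mass on $[0,T]$ is at most $C\mathcal U$, where $\mathcal U=\|u\|_{W^{3,1}(0,T;H^1)}$. We have $\vartheta'=\frac16[(p_\kappa-L)t_+^3]*v^{(5)}$. Lemma~\ref{peano} therefore gives
\begin{equation}\label{two}
\int_{-\kappa}^{T-\kappa}\|\nabla\vartheta'\|\,dt\lesssim\kappa^2\mathcal U,\qquad
\kappa\sum_{t_j\le T-\kappa}\|(p_\kappa\rho)_j\|\lesssim\int_0^T\|\rho''\|\,dt .
\end{equation}

We now use the energy of \cite{BB},
\[
E_n=\tfrac12\|(e_n-e_{n-1})/\kappa\|^2+\tfrac12(\nabla e_n,\nabla e_{n-1}).
\]
By \eqref{cfl} it is equivalent to $\|(e_n-e_{n-1})/\kappa\|^2+\|\nabla e_n\|^2+\|\nabla e_{n-1}\|^2$, and $E_0=0$. Test the error equation at index $j$ with $(e_{j+1}-e_{j-1})/2$ and sum over $0\le j<n$. The damping term gives a nonnegative sum, by $\Re\Phi\ge0$ and Parseval's identity. In the term containing $A_h\vartheta$ we sum by parts, noting that $\vartheta(-\kappa)=0$. It follows that $\max_{t_n\le T}E_n^{1/2}$ is bounded by a constant times the sum of the left-hand sides in \eqref{two}.

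This bounds $\nabla e_n$ and $\kappa^{-1}\psi e$. Of the remaining terms in \eqref{verr}, the one containing $\rho$ is at most $C\sup\|\rho'\|\le C\int_0^T\|\rho''\|\,dt$. Since $\kappa^{-1}\psi$ is a third order formula, the one containing $r$ is at most
\[
C\kappa^3\sup\|A_hv^{(4)}\|\lesssim\kappa^2\sup\|\nabla v^{(4)}\|\lesssim\kappa^2\mathcal U .\qedhere
\]
\end{proof}

We turn to rough data. For $\gamma>0$, and with $\bar\partial U_j=(U_{j+1}-U_{j-1})/(2\kappa)$, the uncorrected scheme of \cite{BB} is
\begin{equation}\label{BBs}
\begin{gathered}
U_0=u_0^h,\qquad U_1=u_0^h+\kappa v_0^h+\tfrac12\kappa^2(P_hf(0)-A_hu_0^h),\\
\frac{U_{n+1}-2U_n+U_{n-1}}{\kappa^2}+A_hU_n+a\sum_{j=1}^n\varpi_{n-j}(\bar\partial U_j-v_0^h)=P_hf(t_n),\quad n\ge1 .
\end{gathered}
\end{equation}
In \cite{BB} the initial values $u_0^h,v_0^h$ are Ritz projections. We allow arbitrary ones.

\begin{theorem}\label{rough}
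Let $\gamma\in(0,1)$, let $V^h$ have order $2$, and assume \eqref{cfl}. Let $u_0,v_0\in L^2(\Omega)$ and $f\in W^{3,1}(0,T;L^2(\Omega))$. Then for $0<t_n\le T$ the solution of \eqref{BBs} satisfies
\[
\|U_n-u(t_n)\|+t_n^{1/\gamma}\Big\|\frac{U_n-U_{n-1}}\kappa-u'(t_n-\tfrac\kappa2)\Big\|\le C_T\,t_n^{1-3/\gamma}\big((\kappa^2+h^2)\mathcal M+\mathcal I_h\big),
\]
where $\mathcal M=\|u_0\|+\|v_0\|+\|f\|_{W^{3,1}(0,T;L^2)}$ and $\mathcal I_h=\|u_0^h-P_hu_0\|+\|v_0^h-P_hv_0\|$.
\end{theorem}
\begin{proof}
\emph{The contour.} We work in regime (II). For $0<c\le1/4$ let $\mathcal C$ be the curve $s=1-c(\jx^\gamma-1)+i\xi$, and let $\Sigma$ be the closed region between $\mathcal C$ and the line $\Re s=1$. On $\Sigma$ we have $|s|\asymp\jx$ and $|\arg s|\le3\pi/4$. For $|\xi|\le\pi/\kappa$, the point $z$ lies in the rectangle $-\pi/4\le\Re z\le1$, $|\Im z|\le\pi$. There $p_\kappa=s^2h_1(z)+as^{1+\gamma}h_2(z)$, with $h_1,h_2$ analytic and equal to $1+O(z^2)$. Thus on $\Sigma$
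\[
|dp/ds|+|dp_\kappa/ds|\lesssim\jx,\qquad|p_\kappa-p|\lesssim\kappa^2\jx^4 .
\]
Here and below, discrete symbols are considered for $|\xi|\le\pi/\kappa$ only.

On $\Re s=1$ both $|D|$ and $|D_\kappa|$ are at least a constant times $\jx^{1+\gamma}$. Moving horizontally in $\Sigma$ changes them by at most $Cc\jx^{1+\gamma}$. So for small $c$ the lower bounds of Lemmas~\ref{res} and \ref{symb} persist on $\Sigma$. With $B_\omega=(\omega+|\xi|)S_\omega\gtrsim1$, they read
\[
(\omega+\jx)^2/|D|\lesssim B_\omega,\qquad(\omega+\jx)^2/|D_\kappa|\lesssim B_{\tw}.
\]
We have $B_\omega\asymp1$ unless $||\xi|-\omega|\le\omega/2$, and that set contributes $O(\omega^{2-\gamma})$ to $\int B_\omega^2\,d\xi$. Hence $\int_{|\xi|\le R}B_\omega^2\,d\xi\lesssim R^{2-\gamma}$ for all $R\ge1$. A dyadic decomposition gives, for $0<t\le T$ and $j=0,1$,
\begin{equation}\label{dyad}
\int_{\mathcal C}|e^{st}|\jx^{1+j}B_\omega^2\,|ds|\lesssim t^{1-(3+j)/\gamma},\qquad\int_\R\jx^{-2}B_\omega^2\,d\xi\lesssim1 .
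\end{equation}

\emph{The time error.} Suppose first that $f=f(0)+tf'(0)$. Let $u_h$ be the semidiscrete solution with initial values $u_0^h,v_0^h$. Put
\[
F=F_0+tF_1,\qquad F_0=P_hf(0)-A_hu_0^h,\qquad F_1=P_hf'(0)-A_hv_0^h .
\]
Then $w_h=u_h-u_0^h-tv_0^h$ has the transform $\hat F/D$. The sequence $Z_n=U_n-u_0^h-t_nv_0^h$ has $Z_0=0$ and $Z_1=\kappa^2F_0/2$, and \eqref{BBs} becomes
\[
(D_\kappa Z)_n=F(t_n)-\tfrac12\delta_{n0}F_0+\tfrac14a\kappa\varpi_nF_0,\qquad n\ge0 .
\]
Consequently $\hat F_\kappa:=\kappa\sum_n(D_\kappa Z)_n\zeta^n$ is given by
\begin{equation}\label{Fk}
\hat F_\kappa=\Big[\frac\kappa2\coth\frac z2+\frac{a\kappa^2}4\Big(\frac\delta\kappa\Big)^\gamma\Big]F_0+\frac{\kappa^2F_1}{4\sinh^2(z/2)} .
\end{equation}
Take components along an eigenvector of $A_h$. Let $M$ be the sum of the moduli of the components of $u_0^h$, $v_0^h$, $P_hf(0)$ and $P_hf'(0)$. On $\Sigma$ we then have $|\hat F|\lesssim\jx^{-1}\omega^2M$ and $|\hat F_\kappa-\hat F|\lesssim\kappa^2\jx\omega^2M$.

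By Cauchy's theorem,
\[
w_h(t)=\frac1{2\pi i}\int_{\mathcal C}e^{st}\frac{\hat F}D\,ds,\qquad Z_n=\frac1{2\pi i}\int_{\mathcal C\cap\{|\xi|\le\pi/\kappa\}}e^{st_n}\frac{\hat F_\kappa}{D_\kappa}\,ds .
\]
In the second formula the horizontal segments at $\xi=\pm\pi/\kappa$ cancel by periodicity. For $|\xi|\le\pi/\kappa$,
\begin{equation}\label{diff}
\Big|\frac{\hat F_\kappa}{D_\kappa}-\frac{\hat F}D\Big|\le\frac{|\hat F_\kappa-\hat F|}{|D_\kappa|}+\frac{|p_\kappa-p||\hat F|}{|DD_\kappa|}\lesssim\kappa^2\jx(B_\omega^2+B_{\tw}^2)M .
\end{equation}
For $|\xi|>\pi/\kappa$, the quantity $|\hat F/D|\lesssim\jx^{-1}B_\omega M$ obeys the same bound. Now \eqref{dyad} with $j=0$ estimates $U_n-u_h(t_n)$. For the velocity, $e^{st_n}$ is replaced by $e^{s(t_n-\kappa/2)}$, and the two integrands are multiplied by $s$ and by $2\kappa^{-1}\sinh(z/2)=s+O(\kappa^2|s|^3)$. This costs a factor $\jx$, and we use $j=1$.

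\emph{The space error.} Changing the initial values to $P_hu_0,P_hv_0$ changes $\hat u_h$ through multipliers bounded by $C\jx^{-1}B_\omega$. By \eqref{dyad} this accounts for the term $\mathcal I_h$. For the projected values, let $J=A^{-1}$ and $J_h=A_h^{-1}P_h$. Then
\[
\hat u_h-\hat u=(1+pJ_h)^{-1}(J_h-J)(1+pJ)^{-1}\hat G,\qquad\|J_h-J\|=\|(R_h-I)J\|\lesssim h^2 .
\]
The outer factors are functions of self-adjoint operators, with eigenvalues $\omega^2/D$ or $1$. Also, $\hat G$ is a combination of $u_0,v_0,f(0),f'(0)$ with coefficients $O(\jx)$. For each of these four vectors $g$ and each $g^*\in L^2(\Omega)$, the Cauchy--Schwarz inequality, the spectral theorem and \eqref{dyad} give
\[
\int_{\mathcal C}|e^{st}|\jx^{1+j}\|(1+pJ)^{-1}g\|\,\|(1+\bar pJ_h)^{-1}g^*\|\,|ds|\lesssim t^{1-(3+j)/\gamma}\|g\|\|g^*\| .
\]
By duality this is the required bound for $\partial_t^j(u_h-u)$.

\emph{General sources.} By Taylor's formula and superposition, it remains to treat zero initial data and $f=\frac12(t-\tau)_+^2g$, with $\tau\ge0$ and $\|g\|=1$. Here we stay on $\Re s=1$. We have $\hat f=e^{-s\tau}s^{-3}g$, and Poisson summation gives $\kappa\sum_nf(t_n)\zeta^n=\hat f+O(\kappa^3)g$ for $|\xi|\le\pi/\kappa$. The bound \eqref{diff}, the bound for $|\xi|>\pi/\kappa$ and the bound on the coefficients of $\hat G$ then hold with $\jx^{-3}$ in place of $\jx$. The second estimate in \eqref{dyad} shows that both errors are $O(\kappa^2+h^2)$, uniformly in $\tau$.
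\end{proof}

\begin{remark}
Theorem~\ref{rough} does not conflict with the lower rates observed in \cite{BB}. Those experiments use manufactured solutions whose sources are singular at $t=0$, and they measure the largest error over all time steps.
\end{remark}

\section{Sharpness of the estimates}\label{s5}

In this section $f=0$, and the data are multiples of a normalized eigenfunction of $A$ with eigenvalue $\omega^2$. We let $V^h$ be its span. The problem is then scalar, and all the error comes from the time discretization.

\begin{theorem}\label{sharp}
Let $0<T\le\infty$, and put $\nu=\gamma$ if $T=\infty$ and $\nu=\gamma_+$ otherwise. Suppose that the scheme of Theorem~\ref{main} satisfies
\[
\sup_{t_n<T}\|\nabla(U_n-u(t_n))\|\le C\kappa^k\big(|u_0|_{\ell_0}+|v_0|_{\ell_1}\big)
\]
for all such data and all small $\kappa$, with $C$ independent of $\omega$. Then $\ell_0\ge k+2-\nu$ and $\ell_1\ge k+1-\nu$.
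\end{theorem}
\begin{proof}
Take $u_0=1$ and $v_0=0$, and fix $\omega$. By \eqref{defect}, as $\kappa\to0$,
\[
\kappa^{-k}(p_\kappa-Qp)\to m(s):=\tfrac2{(k+2)!}s^{k+2}+c's^{k+1+\gamma},
\]
with $c'$ independent of $\omega$. Divide \eqref{rep} by $\kappa^k$. On $|\xi|\le\pi/\kappa$ the integrand is dominated by $C_\omega\jx^{-2}|s|^k|p\hat r|$, which is integrable by Theorem~\ref{reg}. The rest of the integral tends to zero by the bound on $I_2$. Hence $\kappa^{-k}e_n\to E(t)$ as $\kappa\to0$ and $t_n\to t$, where
\[
\hat E=-m\,(\hat u-\hat y)/D,\qquad\Re s>0 .
\]
Fix $\Lambda\ge2$ and let $s_*=\Lambda\omega^\nu+i\omega$. For large $\omega$,
\[
|D(s_*)|\lesssim\Lambda\omega^{1+\nu},\qquad|\hat u(s_*)|=\Big|\frac p{s_*D}\Big|\gtrsim\Lambda^{-1}\omega^{-\nu},\qquad|\hat y(s_*)|\lesssim\omega^{-1}.
\]
So $|\hat E(s_*)|\gtrsim\Lambda^{-2}\omega^{k+1-2\nu}$ for large $\omega$, with a constant independent of $\Lambda$.

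By hypothesis, $|E(t)|\lesssim\omega^{\ell_0-1}$ for $t<T$. If $T<\infty$, then $\nu\ge0$, and \eqref{mainest} gives $|E(t)|\lesssim e^t\omega^{k+1-\nu}$ for all $t$. Therefore
\[
|\hat E(s_*)|\lesssim\omega^{\ell_0-1-\nu}+e^{-(\Lambda-1)T}\omega^{k+1-2\nu},
\]
where the last term is absent if $T=\infty$. Choose $\Lambda$ so large that this term is absorbed by the lower bound, and let $\omega\to\infty$. We obtain $\ell_0\ge k+2-\nu$. For $u_0=0$ and $v_0=\omega$ the same bounds hold for $\hat u(s_*)$ and $\hat y(s_*)$, and the argument gives $\ell_1+1\ge k+2-\nu$.
\end{proof}

The corrected scheme of \cite{BB} has the starting values in \eqref{BBs}. Its quadrature for $\partial_t^\gamma$ is applied to the sequence $v_0^h,\bar\partial U_1,\bar\partial U_2,\dots$. For $\gamma<0$ it is BDF2 CQ with the weight of the first entry changed so that constants are treated exactly. For $\gamma>0$ the weights of the first two entries are changed so that affine functions are treated exactly. The next theorem shows that its order $1+\alpha$ is not an artefact of the proof in \cite{BB}. The Riemann zeta function $\zeta_{\rm R}$ enters as in Navot's extension of the Euler--Maclaurin formula \cite{Na}.

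\begin{theorem}\label{exact}
Let $(u_0,v_0)=(1,0)$ and $c_*=a\omega^2$ if $\gamma>0$. Let $(u_0,v_0)=(0,1)$ and $c_*=-a$ if $\gamma<0$. Define $K_\omega$ by $\hat K_\omega=1/D$. Then, as $\kappa\to0$ and $t_n\to t$, the corrected scheme of \cite{BB} satisfies
\[
\kappa^{-1-\alpha}(U_n-u(t_n))\to c_*\frac{\zeta_{\rm R}(-\alpha)}{\Gamma(1+\alpha)}K_\omega(t).
\]
The limit is nonzero for all small $t>0$.
\end{theorem}
\begin{proof}
Define
\[
d(\zeta)=\sum_nd_n\zeta^n=\sum_{n\ge1}\frac{n^\alpha\zeta^n}{\Gamma(1+\alpha)}-\frac{\zeta\,\delta(\zeta)^{1-\alpha}}{(1-\zeta)^2}.
\]
We use the expansion \cite[25.12.12]{DLMF}
\[
\sum_{n\ge1}n^\alpha e^{-nz}=\Gamma(1+\alpha)z^{-1-\alpha}+\sum_{j\ge0}\zeta_{\rm R}(-\alpha-j)\frac{(-z)^j}{j!},\qquad\Re z>0,\ |z|<2\pi .
\]
The second term of $d$ equals $z^{-1-\alpha}(1+O(z^2))$. So $d$ is bounded for $0<\Re z\le1$, and it tends to $\zeta_{\rm R}(-\alpha)/\Gamma(1+\alpha)$ as $z\to0$.

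Let $Z_n=U_n-u_0-t_nv_0$ and $\hat F_\kappa=\kappa\sum_n(D_\kappa Z)_n\zeta^n$. Let $F$ be defined by $(L+\omega^2)(u-u_0-tv_0)=F$.

If $\gamma<0$, then $F=-\omega^2t-at^\alpha/\Gamma(1+\alpha)$. Since $Z_0=Z_1=0$ and constants are treated exactly, $(D_\kappa Z)_n=F(t_n)$ for all $n\ge0$.

If $\gamma>0$, then $F=-\omega^2$. The correction adds $a\kappa^{\alpha-1}d_n\bar\partial Z_1$ to the left-hand side of the recursion in \eqref{BBs}. The equation with $n=1$ gives $\bar\partial Z_1=-\kappa\omega^2(1+o(1))$, and the remaining part of $\hat F_\kappa$ is \eqref{Fk}.

In both cases, for $\Re s=1$ and $|\xi|\le\pi/\kappa$,
\[
\hat F_\kappa=\hat F+c_\kappa\kappa^{1+\alpha}d(\zeta)+O(\kappa^2\jx),\qquad\hat F=O(\jx^{-1}),\qquad c_\kappa\to c_* .
\]
For fixed $\omega$, both $|D|$ and $|D_\kappa|$ are at least $c\jx^2$, and $|D_\kappa-D|\lesssim\kappa^2\jx^4$. The inversion formulas therefore give
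\[
U_n-u(t_n)=\frac{c_\kappa\kappa^{1+\alpha}}{2\pi}\int_{-\pi/\kappa}^{\pi/\kappa}e^{st_n}\frac{d(\zeta)}{D_\kappa}\,d\xi+O\big(\kappa^2\log(1/\kappa)\big).
\]
The limit follows by dominated convergence. Finally, $\zeta_{\rm R}$ has no zeros in $(-1,0)$, and $K_\omega(t)\sim t$ as $t\to0$.
\end{proof}

\begin{remark}
For $k=2$, the bound $2$ on $c_0$ in \eqref{cfl} cannot be raised. Suppose that $\mu>4$. On $[-1,0)$ the symbol $D_\kappa$ is real, it is positive at $\zeta=-1$, and it tends to $-\infty$ as $\zeta\to0^-$. It therefore has a zero inside the unit disc, and the recursion has solutions that grow geometrically.
\end{remark}

\appendix
\section{Appendix}

The following lemma was used in the proof of Theorem~\ref{second}.

\begin{lemma}\label{peano}
Let $k=2$, and let $g\in W^{2,1}(0,T;L^2(\Omega))$ satisfy $g(0)=g'(0)=0$. Then
\[
\int_{-\kappa}^T|(p_\kappa-L)t_+^3|\,dt\le C_T\kappa^2,\qquad\kappa\sum_{t_n\le T-\kappa}\|(p_\kappa g)_n\|\le C_T\int_0^T\|g''\|\,dt .
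\]
\end{lemma}
\begin{proof}
The function $\delta^\gamma$ is $(1-\zeta)^\gamma$ times a function analytic in $|\zeta|<3$. Hence
\begin{equation}\label{wb}
|\varpi_n|\lesssim\kappa^{-\gamma}(n+1)^{-1-\gamma},\qquad\Big|\sum_{j\le n}\varpi_j\Big|\lesssim\kappa^{-\gamma}(n+1)^{-\gamma}.
\end{equation}
The error of the second difference applied to $t_+^3$ is $O(\kappa)$ and vanishes for $|t|\ge\kappa$. The central difference of $t_+^3$ equals $3t_+^2+\chi(t)$, where $\chi=O(\kappa^2)$, $\chi=0$ for $t\le-\kappa$, and $\chi=\kappa^2$ for $t\ge\kappa$. By \eqref{wb},
\[
\Big|\sum_j\varpi_j\chi(t-t_j)\Big|\lesssim\kappa^2(t+2\kappa)^{-\gamma},\qquad t\ge-\kappa .
\]
By \cite[Theorem 2.2]{L04}, see also \cite[Lemma 3.1]{BB},
\[
\Big|\sum_j\varpi_j(t-t_j)_+^2-\partial_t^\gamma t^2\Big|\le C\kappa^2t^{-\gamma},\qquad0<t\le T .
\]
Integrating these three bounds proves the first estimate.

For the second, write
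\[
p_\kappa=\Big[1+\frac{a\kappa}2\,\frac{1+\zeta}{1-\zeta}\Big(\frac\delta\kappa\Big)^\gamma\Big]\frac{\zeta^{-1}-2+\zeta}{\kappa^2}.
\]
By \eqref{wb}, the moduli of the coefficients of the bracket with index at most $T/\kappa$ have a bounded sum. The second difference of $g$ at $t_n$ is the average of $g''$ against the hat function centred at $t_n$. Young's inequality completes the proof.
\end{proof}

\end{document}
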